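# Mixed soliton solutions of arbitrary order for the defocusing nonlocal nonlinear Schrödinger equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the exponential-and-rational solutions of the defocusing nonlocal nonlinear Schrödinger equation with any number of spectral parameters and arbitrary multiplicities. We determine exactly when such a solution is bounded for large $|t|$, and prove that it then resolves into explicit solitons, uniformly in $x$ and with an error bound. The solitons follow straight lines, logarithmic curves, or cube-root curves labelled by the real roots of a Yablonskii–Vorob'ev polynomial. We next give a criterion for boundedness on the whole $xt$ plane, which holds on a nonempty open set of parameters for every choice of multiplicities. Finally, for the family of all solutions sharing one analytic phase function, we obtain a necessary and sufficient condition for nonsingularity in terms of Pick functions.

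## 1. Introduction

Integrable equations that couple a field to its mirror image have been studied widely since Ablowitz and Musslimani [1] introduced the nonlocal nonlinear Schrödinger (NLS) equation. Its defocusing version is

$$
iu_t=u_{xx}-2u^2\bar u, \tag{1}
$$

where $\bar f(x,t)=f^*(-x,t)$ for any function $f$ and the asterisk is complex conjugation.

On a continuous wave background, Eq. (1) has an inverse scattering theory [2], exponential dark and antidark solitons [3], rational solitons [4,5] and general determinant solutions [6,7]. The closest work to ours is that of Xu, Lan, Li, Li and Zhang [8]. They analysed two mixed solutions of order two and discovered logarithmic phase shifts. Their nonsingularity conditions are only necessary, and they raised the problem of finding necessary and sufficient ones. The asymptotics of the purely rational solutions were later obtained up to order four [9]. To our knowledge, neither the asymptotics nor a sufficient condition for nonsingularity is known for mixed solutions of general order.

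In this paper we prove the following results.

- Theorem 1 gives the uniform long-time asymptotics for every order and all multiplicities. It covers the solutions analysed in [8,9].
- Theorem 2 gives a sufficient condition for global boundedness and a partial converse. Both become explicit inequalities for the two solutions of [8].
- Theorem 3 gives a necessary and sufficient condition for the nonsingularity of all solutions with a given phase function. It also supplies bounded solutions for all multiplicities.

Several ideas come from work on other problems. Logarithmic splitting at arbitrary order is known for the local focusing NLS equation [10,11]. Yablonskii–Vorob'ev polynomials govern rogue wave patterns [12], and complex shifts have been used to regularize degenerate Korteweg–de Vries solitons [13]. We also use the classical duality between nonnegative polynomials and Pick functions [14]. Theorem 3 is analogous in form to Loewner's theorem on monotone matrix functions [15].

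Section 2 puts the Darboux transformation (DT) into a convenient determinant form. Section 3 treats the asymptotics and the soliton interactions, and Section 4 treats nonsingularity. Section 5 concludes.

## 2. Darboux transformation

The Lax pair of Eq. (1) is

$$
\Psi_x=\begin{pmatrix}\lambda&u\\ \bar u&-\lambda\end{pmatrix}\Psi,\qquad
\Psi_t=\begin{pmatrix}-2i\lambda^2+iu\bar u&-2i\lambda u-iu_x\\ -2i\lambda\bar u+i\partial_x\bar u&2i\lambda^2-iu\bar u\end{pmatrix}\Psi .
$$

We use the following result [3,8]. If $(f,g)^{\rm T}$ solves this pair at $\lambda$, then its partner $(\bar g,-\bar f)^{\rm T}$ solves it at $\lambda^*$. Take $N$ eigenfunctions and their partners. Let $a(\lambda)=\lambda^N+\cdots$ and $c(\lambda)=c_1\lambda^{N-1}+\cdots$ be the polynomials for which $af+cg$ vanishes on all $2N$ of them. Then $u-2c_1$ solves Eq. (1). When spectral parameters coalesce, $af+cg$ must vanish to the corresponding order along an analytic family of eigenfunctions.

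Since $\rho e^{i\phi}u(\rho x,\rho^2t)$ is again a solution, we take the seed $e^{2it}$. For $\lambda=i\cos\theta$ it has the eigenfunction

$$
f=e^{it}F_{-1/2},\qquad g=-ie^{-it}F_{1/2},\qquad F_\nu=e^{\eta+i\nu\theta}-e^{-\eta-i\nu\theta},
$$

where $\eta=x\sin\theta+t\sin2\theta+\delta(\theta)$. The partner has the same form with $F_\nu$ replaced by $-e^{i\pi\nu}\bar F_{-\nu}$.

We fix the following data.

- The angles are $0=\theta_0<\theta_1<\dots<\theta_r<\pi/2$. They have multiplicities $m_0\ge0$ and $m_1,\dots,m_r\ge1$, with sum $N\ge1$.
- For $j\ge1$, $\delta_j(\theta)$ is a complex polynomial of degree less than $m_j$, and $I_j=\{0,\dots,m_j-1\}$.
- $\delta_0(\theta)$ is an odd complex polynomial of degree less than $2m_0$, and $I_0=\{1,3,\dots,2m_0-1\}$.

At $\theta_0$ the family analytic in $\lambda$ is $F_\nu/\sin\theta$, and it produces the rational part of the solution. The two solutions of [8] have $r=1$ and $(m_0,m_1)=(1,1)$ or $(0,2)$.

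Let $\eta_j$ be $\eta$ with $\delta=\delta_j$. For real $\theta$ we write

$$
\beta_j(\theta)=2\,\mathrm{Im}\,\delta_j(\theta),\quad b_j=\cos\theta_j,\quad \kappa_j=\sin\theta_j,\quad \xi_j=x+2b_jt,\quad N_j=m_0+\dots+m_{j-1}.
$$

Let $V(\alpha)$ be the row vector $(e^{i\nu\alpha})$, where $\nu=-N+\frac12,\dots,N-\frac12$. Define $\tau_n$ as the $2N\times2N$ determinant whose rows are the Taylor coefficients at $\theta_j$, of the orders in $I_j$, of

$$
e^{\eta_j-in\theta}V(\theta)-e^{-\eta_j+in\theta}V(-\theta)
\quad\text{and}\quad
e^{\bar\eta_j-in\theta}V(\pi+\theta)-e^{-\bar\eta_j+in\theta}V(\pi-\theta). \tag{2}
$$

We call these two groups of rows *block $j$* and *mirror block $j$*.

Both the eigenfunctions and their partners satisfy $\lambda F_\nu=\frac i2(F_{\nu+1}+F_{\nu-1})$. Hence $e^{-it}(af+cg)$ is a combination of $F_{-N-1/2},\dots,F_{N-1/2}$. Its first and last coefficients are $(i/2)^N$ and $(i/2)^N(1-2e^{-2it}c_1)$. Cramer's rule gives

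$$
u=(-1)^Ne^{2it}\,\frac{\tau_1}{\tau_0}. \tag{3}
$$

We need two identities:

$$
\bar u=(-1)^Ne^{-2it}\frac{\tau_{-1}}{\tau_0},\qquad u\bar u=1-\partial_x^2\ln\tau_0 . \tag{4}
$$

For the first, take the bar of the matrix, reverse its columns, and multiply column $\nu$ by $e^{i\pi\nu}$. This exchanges the two kinds of rows up to sign and replaces $n$ by $-n$.

For the second, note that the columns $C_\nu$ at $n=0$ satisfy $\partial_xC_\nu=(C_{\nu+1}-C_{\nu-1})/2i$. They also satisfy $C_{\nu+1}+C_{\nu-1}=2\Lambda C_\nu$ with a constant traceless matrix $\Lambda$. When differentiating a determinant of such columns, we may therefore replace $\partial_xC_\nu$ by $-iC_{\nu+1}$ throughout, or by $iC_{\nu-1}$ throughout. Using each rule once in $\tau_{0,xx}$ and in $\tau_{0,x}^2$, the three-term Plücker relation gives $\tau_0\tau_{0,xx}-\tau_{0,x}^2=\tau_0^2-\tau_1\tau_{-1}$, as required.

We show below that $\tau_0\ne0$ for fixed $t$ and large $|x|$. By (4), $u$ therefore has a singularity if and only if $\tau_0$ has a real zero.

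## 3. The mixed soliton solutions of arbitrary order

### 3.1 Asymptotic analysis

We expand the exterior product $W_j$ of the rows of block $j$. Let $V^{[p]}(\alpha)$ be the exterior product of the first $p$ Taylor coefficients of $V$ at $\alpha$. For $\sum p_a=2N$, the confluent Vandermonde formula reads

$$
\bigwedge_aV^{[p_a]}(\alpha_a)=i^{N(2N-1)}\prod_{a<a'}\Big(2\sin\frac{\alpha_{a'}-\alpha_a}2\Big)^{p_ap_{a'}}. \tag{5}
$$

Take $n\in\{0,\pm1\}$, and put $m=m_j$ and $L=1+|x|+|t|$. Write $\eta_j-in\theta=\sum_kT_ks^k$ with $s=\theta-\theta_j$, so that $T_k=O(L)$.

**Blocks with $j\ge1$.** Multiplying the first function in (2) by $e^{\eta_j-in\theta}$ multiplies $W_j$ by $e^{mT_0}$. Row $l$ becomes

$$
e^{2T_0}\sum_{k\le l}h_{l-k}\frac{V^{(k)}(\theta_j)}{k!}-(-1)^l\frac{V^{(l)}(-\theta_j)}{l!},
\qquad \sum_kh_ks^k=\exp\Big(2\sum_{k\ge1}T_ks^k\Big).
$$

The coefficient of $e^{2pT_0}$ in the exterior product is a combination of the minors $\det(h_{l-k})_{l\in I,k\in J}$ with $|I|=|J|=p$. Give $T_k$ weight $k$. Such a minor is homogeneous of weight $\sum I-\sum J\le p(m-p)$.

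Equality holds only for $I=\{m-p,\dots,m-1\}$ and $J=\{0,\dots,p-1\}$. In that minor the coefficient of $(2T_1)^{p(m-p)}$ is

$$
c_p=\det\Big[\frac1{(m-p+a-a')!}\Big]_{a,a'=0}^{p-1}=\prod_{a=0}^{p-1}\frac{a!}{(m-p+a)!}.
$$

All other monomials have lower degree, so

$$
W_j=\sum_{p=0}^m(-1)^{\frac{(m-p)(m-p+1)}2}e^{(2p-m)T_0}
\Big[c_p(2T_1)^{p(m-p)}V^{[m-p]}(-\theta_j)\wedge V^{[p]}(\theta_j)+O\big(L^{p(m-p)-1}\big)\Big]. \tag{6}
$$

**Block 0.** Now define $h_k$ by $\sum h_ks^k=\exp(T_1s+T_3s^3+\cdots)$. Row $l$ is $2\sum_k h_{l-k}V^{(k)}(0)/k!$. The minor $S=\det(h_{l-k})_{l\in I_0,\,0\le k<m}$ has weight $d=m(m+1)/2$. Since $\partial h_k/\partial T_1=h_{k-1}$,

$$
2^{-m}W_0=S\,V^{[m]}(0)+\frac1m\frac{\partial S}{\partial T_1}\,(V^{[m]})'(0)+(\text{terms of weight at most }d-2). \tag{7}
$$

At $(T_1,T_3,T_5,\dots)=(z,-\frac43,0,\dots)$, $S$ is a nonzero multiple of the Yablonskii–Vorob'ev polynomial $Q_m(z)$, which is monic of degree $d$ [16]. The roots of $Q_m$ are simple [17], and exactly $\lceil m/2\rceil$ of them are real [18].

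For $|t|\ge1$ put $M=|\xi_0|+|t|^{1/3}$. Then $T_1=O(M)$, $T_3=-t+O(M)$ and $T_k=O(M^3)$ for $k\ge5$. Counting weights, we get

$$
S=c\,\hat Q(T_1)+O(M^{d-2}),\qquad \hat Q(y)=\prod_{Q_m(z)=0}\big(y-(3t/4)^{1/3}z\big), \tag{8}
$$

where $c\ne0$ and the cube root is real. Likewise $\partial S/\partial T_1=c\,\hat Q'(T_1)+O(M^{d-3})$.

**Inactive blocks.** Fix a large constant $K$. Call block $j\ge1$ *inactive* if $|\xi_j|\ge K\ln L$, and call block 0 inactive if $|\xi_0|\ge L/K$. By (6) and (7), an inactive block satisfies

$$
W_j=C\,e^{-in\varepsilon m_j\theta_j}\big[V^{[m_j]}(\varepsilon\theta_j)+O(1/L)\big],\qquad \varepsilon=\operatorname{sgn}\xi_j . \tag{9}
$$

Here and below, $C=C(x,t)$ denotes a nonzero factor independent of $n$. The same formulas hold for the mirror blocks, with $\bar\xi_j$ in place of $\xi_j$ and the arguments of $V$ increased by $\pi$.

For bounded $t$ and large $|x|$ all blocks are inactive. Then (5) shows that $\tau_0\neq0$ and that $|u|\to1$ as $|x|\to\infty$.

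Now let $|t|$ be large and put $\sigma=\operatorname{sgn}t$. By (4) it suffices to find $\tau_{\pm1}/\tau_0$ on the half-line $\sigma x\le0$. There all mirror blocks are inactive, with angles $\pi+\sigma\theta_k$. We write $e^{-in\chi}$ for the product of the phase factors in (9) over the inactive blocks. There are two cases.

**(i) $|\xi_j|<K\ln L$ for some $j\ge1$.** Then $L$ is comparable to $|t|$, and $T_1=-2\kappa_j^2t+O(\ln|t|)$. Every other block $k$ is inactive, with angle $\sigma\operatorname{sgn}(j-k)\theta_k$.

Insert (6) and (9) into $\tau_n$ and apply (5). At $n=0$, the ratio of the leading terms with indices $p+1$ and $p$ is

$$
(-1)^{m-p}e^{2T_0}\frac{p!}{(m-1-p)!}(4\kappa_jT_1)^{m-1-2p}\prod_\alpha\frac{\sin\frac{\alpha-\theta_j}2}{\sin\frac{\alpha+\theta_j}2},
$$

where $\alpha$ runs over the inactive angles with multiplicity. The last product equals $(-1)^{N_j}e^{\sigma\Delta_j}$, where

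$$
\Delta_j=\sum_{k\ge1,\,k\ne j}m_k\operatorname{sgn}(j-k)\ln\left|\frac{\sin\frac{\theta_j-\theta_k}2}{\sin\frac{\theta_j+\theta_k}2}\right|
+\sum_{k\ge1}m_k\ln\frac{\cos\frac{\theta_j-\theta_k}2}{\cos\frac{\theta_j+\theta_k}2}.
$$

Up to a relative error $O(\ln|t|/|t|)$, the ratio is therefore

$$
X_{j,p}=(-1)^{N_j+p+1}\frac{p!}{(m_j-1-p)!}\,(8\kappa_j^3t)^{m_j-1-2p}\,e^{2\kappa_j\xi_j+2\delta_j(\theta_j)+\sigma\Delta_j}. \tag{10}
$$

Since $X_{j,p+1}/X_{j,p}=O(t^{-2})$, the $p$th elementary symmetric function of these numbers is $X_{j,0}\cdots X_{j,p-1}(1+O(t^{-2}))$. Thus the sum over $p$ factorizes:

$$
\tau_n=Ce^{-in\chi}\Big[\prod_{p=0}^{m_j-1}\big(e^{in\theta_j}+X_{j,p}e^{-in\theta_j}\big)+O\Big(\frac{\ln|t|}{|t|}\Big)\prod_{p=0}^{m_j-1}\big(1+|X_{j,p}|\big)\Big]. \tag{11}
$$

**(ii) All blocks $j\ge1$ are inactive.** If $m_0=0$, then $\tau_n=Ce^{-in\chi}(1+O(1/L))$. Otherwise (5) and (7)–(9) give

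$$
\tau_n=Ce^{-in\chi}\Big[\hat Q\big(\xi_0+\delta_0'(0)+D-in\big)+O\big(M^d|t|^{-2/3}\big)\Big],\qquad D=-\frac12\sum_\alpha\cot\frac\alpha2 . \tag{12}
$$

The sum runs over the angles of all the other blocks, with multiplicity. The shift $D$ comes from the second term of (7) and the logarithmic derivative of (5). For $m_0=1$, (7) has no remainder and $S=T_1$, so the error in (12) improves to $O((1+|\xi_0|)/L)$.

The real number $D$ takes finitely many values. When $|\xi_0/t|$ is small, the angles are $-\sigma\theta_k$ and $\pi+\sigma\theta_k$, so $D=\sigma\Delta_0$ with $\Delta_0=\sum_{k\ge1}m_k/\kappa_k$. For each real root $z$ of $Q_{m_0}$ we set

$$
Y_z=\xi_0+\delta_0'(0)+\sigma\Delta_0-(3t/4)^{1/3}z . \tag{13}
$$

**Division by $\tau_0$.** Put $\psi_0=\beta_0'(0)$, and $\psi_j=\beta_j(\theta_j)+\pi(N_j+1)$ for $j\ge1$. Then $\mathrm{Im}\,Y_z=\psi_0/2$. The argument of $X_{j,p}$ is $\psi_j+\pi p$ for $t>0$ and $\psi_j+\pi(m_j-1-p)$ for $t<0$. Consider the condition

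$$
\psi_0\ne0\ \text{ if }m_0\ge1;\qquad\text{for } j\ge1:\quad \psi_j\notin\pi+2\pi\mathbb Z\ \text{ if }m_j=1,\quad \psi_j\notin\pi\mathbb Z\ \text{ if }m_j\ge2. \tag{A}
$$

Under (A), $|1+X_{j,p}|$ is comparable to $1+|X_{j,p}|$, so the error in (11) is a relative error for $\tau_0$.

In (12) the roots are simple, so at most one factor of $\hat Q$ is small compared with $M$. That factor belongs to a real root, and at $n=0$ its modulus is at least $|\psi_0|/2$. Hence $|\hat Q|\ge\mathrm{const}\cdot M^d|t|^{-1/3}$ at $n=0$. Each nonreal root contributes a factor $1+O(|t|^{-1/3})$ to $\tau_n/\tau_0$. Where $D\neq\sigma\Delta_0$, every root contributes $1+O(1/|t|)$.

If (A) fails, then for each large $|t|$ there is a point where some $X_{j,p}=-1$ or some $Y_z=0$. At these points (11) and (12) give $\tau_0/\tau_1\to0$. We have proved the following.

**Theorem 1.** *Solution (3) is bounded on $\{|t|\ge T\}$ for some $T$ if and only if (A) holds. In that case, uniformly in $x\in\mathbb R$ as $|t|\to\infty$,*

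$$
u=(-1)^Ne^{2it}\prod_{j=1}^r\prod_{p=0}^{m_j-1}E_j(X_{j,p})E_j(\bar X_{j,p})
\prod_{\substack{z\in\mathbb R\\ Q_{m_0}(z)=0}}\Big(1-\frac i{Y_z}\Big)\Big(1-\frac i{\bar Y_z}\Big)+O(\epsilon), \tag{14}
$$

*where $E_j(X)=(e^{i\theta_j}+Xe^{-i\theta_j})/(1+X)$ and $Q_0=1$. The error is $\epsilon=\ln|t|/|t|$ if $m_0\le1$ and $\epsilon=|t|^{-1/3}$ if $m_0\ge2$.*

### 3.2 Properties of soliton interactions

**(i) Number and profiles.** Formula (14) contains $2(N-m_0)+2\lceil m_0/2\rceil$ solitons, whose mutual distances tend to infinity. With $\psi=\arg X$, their intensities are

$$
|E_j(X)|^2=1+\frac{2\kappa_j\sin(\psi-\theta_j)}{\cosh\ln|X|+\cos\psi},\qquad
\Big|1-\frac iY\Big|^2=1+\frac{1-2\,\mathrm{Im}\,Y}{|Y|^2}.
$$

A soliton is antidark, dark or of zero amplitude according as its entry in Table 1 is positive, negative or zero.

*Table 1. Quantities that determine the soliton types as $t\to+\infty$.*

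| $X_{j,p}$ | $\bar X_{j,p}$ | $Y_z$ | $\bar Y_z$ |
|---|---|---|---|
| $(-1)^p\sin(\psi_j-\theta_j)$ | $(-1)^{p+1}\sin(\psi_j+\theta_j)$ | $1-\psi_0$ | $1+\psi_0$ |

**(ii) Velocities.** The centres lie on $|X_{j,p}|=1$, on $\mathrm{Re}\,Y_z=0$, and on the mirror images of these curves. The first two kinds have velocities

$$
-2b_j-\frac{m_j-1-2p}{2\kappa_jt}\qquad\text{and}\qquad -2+\frac{(3t/4)^{1/3}z}{3t}.
$$

Soliton $(j,p)$ at time $t$ has the same profile and velocity as soliton $(j,m_j-1-p)$ at time $-t$. The same holds for each rational soliton with a fixed $z$. In this sense the interaction is elastic at every order.

**(iii) Phase shifts.** Compare these matched solitons at times $t>0$ and $-t$, at equal values of $\xi_j$. The shifts of $\ln|X|$ and of $Y$ are

$$
2\Delta_j+2\ln\frac{p!}{(m_j-1-p)!}+2(m_j-1-2p)\ln(8\kappa_j^3t)\qquad\text{and}\qquad 2\Delta_0-2(3t/4)^{1/3}z .
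$$

For $(m_0,m_1)=(1,1)$ these are $-2\ln b_1$ and $2/\kappa_1$. For $(0,2)$ they are $2\ln(8\kappa_1^3t/b_1^2)$ and $-2\ln(8b_1^2\kappa_1^3t)$. These are the values found in [8].

## 4. Nonsingularity of the mixed soliton solutions

### 4.1 Conditions for a given spectrum

Put $\ell_0=2m_0$ and $\ell_j=m_j$ for $j\ge1$. Let $k(\theta)$ be either $\sin\theta$ or $\tan(\theta/2)$, and set

$$
k_j=k(\theta_j),\qquad \Omega(\zeta)=\prod_{j=0}^r(\zeta^2+k_j^2)^{m_j}.
$$

Let $G$ be a nonzero real polynomial of degree at most $2N-2$ with $G\ge0$ on $\mathbb R$. We call $G$ *admissible for $k$* if, for every $j$,

$$
\mathrm{Im}\big[e^{i\beta_j(\theta)}G(ik(\theta))\big]=O\big((\theta-\theta_j)^{\ell_j}\big),\qquad e^{i\beta_j(\theta_j)}G(ik_j)\ge0 . \tag{15}
$$

It is *strictly admissible* if, in addition, $\deg G=2N-2$, $G>0$ on $\mathbb R$, and the inequalities in (15) are strict. The conditions (15) are linear in $G$ and do not involve $x$, $t$ or $\mathrm{Re}\,\delta_j$.

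**Theorem 2.** *Fix the angles, the multiplicities and the polynomials $\beta_j$.*

*(a) If no polynomial is admissible for $\sin\theta$, then solution (3) is smooth and bounded on $\mathbb R^2$ for every choice of the $\mathrm{Re}\,\delta_j$. This hypothesis defines an open set of $(\beta_0,\dots,\beta_r)$.*

*(b) If (A) holds and some polynomial is strictly admissible for $\tan(\theta/2)$, then solution (3) has a singularity for some choice of the $\mathrm{Re}\,\delta_j$.*

*Proof of (a).* Suppose $\tau_0(x,t)=0$. A null vector $(p_\nu)$ of the matrix gives a nonzero function $P(\theta)=\sum p_\nu e^{i\nu\theta}$ with

$$
P(-\theta)\equiv e^{2\eta_j}P(\theta),\qquad P(\pi-\theta)\equiv e^{2\bar\eta_j}P(\pi+\theta), \tag{16}
$$

where $\equiv$ means equality up to $O((\theta-\theta_j)^{\ell_j})$. Put $\Phi(\theta)=P(\theta)P(-\theta)^*$. Since $P(\theta-\pi)=-P(\theta+\pi)$, Eq. (16) gives

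$$
e^{i\beta_j(\theta)}\big[\Phi(\theta)-\Phi(\pi-\theta)\big]\equiv e^{2\mathrm{Re}\,\eta_j}|P(\theta)|^2+e^{2\mathrm{Re}\,\bar\eta_j}|P(\pi+\theta)|^2 . \tag{17}
$$

In the variable $w=e^{i\theta}$ we have $\Phi=w^{1-2N}q(w)q^\sharp(w)$. Here $q$ is a polynomial of degree at most $2N-1$, and $q^\sharp$ has the conjugate coefficients. Thus $w\Phi\ge0$ for real $w\neq0$.

The map $\theta\mapsto\pi-\theta$ corresponds to $w\mapsto-1/w$. The bracket in (17) is therefore a real Laurent polynomial that changes sign under this map. For $w>0$ it is a sum of two nonnegative terms, neither identically zero. It can thus be written as

$$
(w+w^{-1})\,G\Big(\frac{w-w^{-1}}2\Big)=2\cos\theta\;G(i\sin\theta),
$$

with $G\ne0$, $\deg G\le2N-2$ and $G\ge0$ on $\mathbb R$. By (17), $G$ is admissible, a contradiction. So $\tau_0$ has no real zero.

Next, if (A) failed at the index $j$, then $G=\Omega/(\zeta^2+\kappa_j^2)$ would be admissible. Indeed, it vanishes to the required order at the other angles. For $j=0$ we have $\sin\beta_0=O(\theta^3)$. For $j\ge1$ and $m_j\ge2$ we have $\sin\beta_j(\theta_j)=0$. For $j\geq1$ and $m_j=1$, both $e^{i\beta_j}$ and $G(i\kappa_j)$ have the sign $(-1)^{N_j}$.

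Hence (A) holds. Theorem 1 bounds $u$ for large $|t|$, and $|u|\to1$ as $|x|\to\infty$ uniformly for bounded $t$. Openness follows because the normalized nonnegative polynomials form a compact set and the conditions (15) are closed.

*Proof of (b).* Let $G$ be strictly admissible for $k=\tan(\theta/2)$.

We first show that $G$ is not even. If it were, (15) would make every $e^{i\beta_j(\theta)}$ real to order $\ell_j$. Then (A) forces $m_0=0$, and $m_j=1$ and $\psi_j\in2\pi\mathbb Z$ for all $j\ge1$. So $G(ik_j)$ has the sign $(-1)^j$ for $j=0,\dots,N$. This is impossible for a polynomial of degree $N-1$ in $k^2$.

Write $G=q_0q_0^\sharp$, where the $N-1$ zeros of $q_0$ lie in the upper half-plane. For a polynomial $q$ of degree at most $N-1$, put

$$
P_q(\theta)=q\Big(i\tan\frac\theta2\Big)\cos^{N-1}\frac\theta2\;\prod_{j=0}^r\cos^{m_j}\frac{\theta+\theta_j}2 .
$$

These functions form the $N$-dimensional space $U$ of all $P$ that vanish to order $m_j$ at each $\pi-\theta_j$.

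For $P$ near $P_{q_0}$, let $\Gamma(P)\in\mathbb C^N$ list the Taylor coefficients of $\ln[P(-\theta)/P(\theta)]$ at the points $\theta_j$, of the orders in $I_j$. Let $\boldsymbol\beta\in\mathbb R^N$ list those of the $\beta_j$. For $P=P_q$ the imaginary part of this logarithm is $-\arg\,(qq^\sharp)(ik(\theta))$. By (15), $\mathrm{Im}\,\Gamma(P_{q_0})=\boldsymbol\beta$ for suitable branches.

We claim that $q\mapsto\mathrm{Im}\,\Gamma(P_q)$ has surjective differential at $q_0$. Since $q_0$ and $q_0^\sharp$ are coprime, the map $\dot q\mapsto\dot G=\dot qq_0^\sharp+q_0\dot q^\sharp$ has kernel $i\mathbb Rq_0$. So $\dot G$ ranges over all real polynomials of degree at most $2N-2$. These form a hyperplane in $\mathcal A=\mathbb R[\zeta]/(\Omega)$.

The polynomial $G$ is invertible in $\mathcal A$. The map sending $\dot G\in\mathcal A$ to the listed Taylor coefficients of $\mathrm{Im}\,(\dot G/G)(ik(\theta))$ is onto $\mathbb R^N$, and its kernel is $G$ times the even classes. If the odd part of $G$ has degree $2l+1$, then $G\zeta^{2(N-1-l)}$ has degree $2N-1$ modulo $\Omega$. The kernel is thus not contained in the hyperplane, which proves the claim.

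Now take $t=0$ and $x$ large. For $\mathbf a\in\mathbb R^N$, choose the $\mathrm{Re}\,\delta_j$ so that the listed Taylor coefficients of the $2\eta_j$ equal $\mathbf a+i\boldsymbol\beta$. Then $\bar\eta_j=\eta_j^*-2x\sin\theta$. By (6) and (7), the null space of the mirror rows tends to $U$ as $x\to+\infty$, uniformly for bounded $\mathbf a$.

Let $\Pi_{x,\mathbf a}$ be the orthogonal projection onto this null space. The continuous maps

$$
(q,\mathbf a)\longmapsto\Gamma(\Pi_{x,\mathbf a}P_q)-\mathbf a-i\boldsymbol\beta
$$

converge uniformly near $(q_0,\mathrm{Re}\,\Gamma(P_{q_0}))$. The limit map vanishes at this point and has surjective differential there. Restrict to a $2N$-dimensional slice on which the differential is invertible. By Brouwer's theorem, the maps have a zero for all large $x$. At such a zero, $\Pi_{x,\mathbf a}P_q$ satisfies both parts of (16), so $\tau_0=0$. ∎

### 4.2 The two types of second-order solution

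We apply Theorem 2 to the solutions of [8], assuming (A). Write $b=b_1$, $\kappa=\kappa_1$ and $\beta=\beta_1(\theta_1)$. In the parameters of [8], with $\rho=\sigma=1$ and $s_1=0$, we have $\beta=\pi+\arccos b-\arg\gamma_1$ modulo $2\pi$.

**(i) The first type, $(m_0,m_1)=(1,1)$.** Here $\psi_0=1+2\,\mathrm{Im}\,\gamma_2$, and we take $\beta\in(-\pi,\pi)$. Rescale $k$ so that $k'(0)=1$, which does not affect the existence of admissible polynomials.

The polynomial $\zeta^2$ is excluded by (A). The condition at $\theta_0$ then leaves $G=1-\psi_0\zeta+G_2\zeta^2$ with $G_2\ge\psi_0^2/4$. The condition at $\theta_1$ is $\beta=\arg(1-G_2k_1^2+i\psi_0k_1)$. It can be met exactly when $\psi_0^{-1}\tan(\beta/2)\ge k_1/2$, and $G$ is strictly admissible when this inequality is strict. Therefore

$$
\frac{\tan(\beta/2)}{\psi_0}<\frac\kappa2\ \Rightarrow\ u\text{ is bounded},\qquad
\frac{\tan(\beta/2)}{\psi_0}>\frac\kappa{1+b}\ \Rightarrow\ u\text{ is singular for some }\mathrm{Re}\,\delta_j . \tag{18}
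$$

**(ii) The second type, $(m_0,m_1)=(0,2)$.** Here $\beta_1'=1-2\kappa^2\,\mathrm{Im}\,s_2/b$. The case $G(ik_1)=0$ is excluded by (A), so we normalize $G=G_0+G_1\zeta+G_2\zeta^2$ by $G(ik_1)=e^{-i\beta}$.

Put $s=G_0+G_2k_1^2$. Then $G\ge0$ is equivalent to $s\ge1$, and $k\,\partial_k\arg G(ik)=-s\sin\beta$ at $k_1$. Thus (15) reads $s=k_1\beta_1'/(k'(\theta_1)\sin\beta)$. Therefore

$$
\frac{\beta_1'}{\sin\beta}<\frac b\kappa\ \Rightarrow\ u\text{ is bounded},\qquad
\frac{\beta_1'}{\sin\beta}>\frac1\kappa\ \Rightarrow\ u\text{ is singular for some }\mathrm{Re}\,\delta_1 . \tag{19}
$$

In both (18) and (19), the ratio of the two thresholds tends to 1 as $b\to1$.

### 4.3 A necessary and sufficient condition

Let $B(\kappa)$ be real-valued and analytic on $(0,1]$. Let $\mathcal F(B)$ be the family of all solutions (3) with $m_0=0$ and

$$
\beta_j(\theta)=B(\sin\theta)+\pi l_j+O\big((\theta-\theta_j)^{m_j}\big),\qquad l_j\in\mathbb Z. \tag{20}
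$$

The order, the angles, the multiplicities, the integers $l_j$ and the $\mathrm{Re}\,\delta_j$ are all arbitrary.

A *Pick function* is a holomorphic map $H$ of the open upper half-plane into itself. We extend it by $H(\zeta^*)=H(\zeta)^*$. It has the representation

$$
H(\zeta)=c+\int_{\mathbb R\cup\{\infty\}}\frac{1+s\zeta}{s-\zeta}\,d\mu(s), \tag{21}
$$

with $c$ real and $\mu\neq0$ a finite positive measure [15]. The support of $\mu$ is finite exactly when $H$ is a rational function with real coefficients.

**Theorem 3.** *No member of $\mathcal F(B)$ has a singularity if and only if*

$$
\pm e^{iB(\kappa)}=H(i\kappa)\qquad(0<\kappa\le1)
$$

*for a Pick function $H$ that is not a rational function with real coefficients. In that case all members are bounded.*

*If, in addition, $B$ extends to an odd analytic function near $0$, then the solutions with any $m_0\ge1$ that satisfy (20) and $\beta_0=B(\sin\theta)+O(\theta^{2m_0})$ are also bounded.*

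*Proof.* Let $G$ be a real polynomial of degree at most $2N-2$. If $m_0\ge1$, assume that $\mu$ vanishes near $0$. Since $G/\Omega=O(\zeta^{-2})$, the residue theorem applied under the integral in (21) gives

$$
\sum_{\Omega(\zeta)=0}\operatorname{Res}\frac{HG}\Omega=\int_{\mathbb R\cup\{\infty\}}\frac{(1+s^2)G(s)}{\Omega(s)}\,d\mu(s). \tag{22}
$$

*Sufficiency.* When $B$ is odd and analytic near $0$, the function $H$ is analytic and real on a real interval around $0$, so $\mu$ vanishes there.

Suppose $G$ is admissible for $\sin\theta$. By (15) and (20), the odd part of $HG$ vanishes at the zeros of $\Omega$ to their full order. The even part of $HG/\Omega$ has residues summing to zero. So the left side of (22) is zero. The right side is positive, because $\mu$ has infinite support. Hence no admissible polynomial exists, and Theorem 2(a) applies.

*Necessity, step 1: interpolation.* Assume that no member is singular. For $N=1$,

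$$
\tau_0=4i\big[\cosh(\eta_1+\bar\eta_1)-b_1\cosh(2\kappa_1x+i\beta_1)\big],
$$

which has real zeros when $\beta_1\in2\pi\mathbb Z$. So $\sin B\ne0$ on $(0,1)$, and we may assume $0<B<\pi$ there. Every member then satisfies (A).

Take $N$ simple angles and $k=\tan(\theta/2)$, and put $B_j=B(\kappa_j)$. Let $\mathcal G$ be the space of real polynomials of degree at most $2N-2$ with $\mathrm{Im}[e^{iB_j}G(ik_j)]=0$ for $j=1,\dots,N$.

This space contains no strictly positive polynomial of degree $2N-2$. If it did, we would delete each angle with $G(ik_j)=0$ and divide $G$ by the corresponding factor $\zeta^2+k_j^2$. A choice of the $l_j$ would make the quotient strictly admissible for the remaining angles, and Theorem 2(b) would give a singular member.

By separation of convex sets, some nonzero linear functional vanishes on $\mathcal G$ and is nonnegative on the nonnegative polynomials. Such a functional is a positive combination of evaluations at points of $\mathbb R\cup\{\infty\}$. It therefore has the form of the right side of (22). With the corresponding Pick function $H$, it equals

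$$
\sum_j\omega_j\,\mathrm{Im}\big[H(ik_j)G(ik_j)\big],\qquad \omega_j=\frac{2i}{\Omega'(ik_j)}\in\mathbb R\setminus\{0\}.
$$

Because it vanishes on $\mathcal G$, it also equals $\sum_j\omega_j a_j\,\mathrm{Im}[e^{iB_j}G(ik_j)]$ for some real $a_j$. The vectors $(G(ik_j))_j$ fill exactly the real hyperplane $\sum\omega_j\,\mathrm{Im}\,G(ik_j)=0$ of $\mathbb C^N$. Hence $H(ik_j)-a_je^{iB_j}$ is a real constant independent of $j$. Subtracting this constant and rescaling gives a Pick function with $\arg H(ik_j)=B_j$ for all $j$ and $H(ik_1)=e^{iB_1}$.

*Step 2: passage to the limit.* Let the angles exhaust a dense subset of $(0,\pi/2)$, always normalizing at the same angle. Montel's theorem gives a Pick function with $\arg H(i\tan\frac\theta2)=B(\sin\theta)$ on $(0,\pi/2)$.

Replace $H(w)$ by the geometric mean of the two Pick functions $H(w)$ and $1/H(-w)$. This is again a Pick function, and now $H(i\tan\frac\theta2)=e^{iB(\sin\theta)}$. By analyticity this identity holds for $0<\theta<\pi$, so $H(-1/w)=H(w)$.

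The map $\zeta=2w/(1-w^2)$ sends the upper half-plane onto itself with fibres $\{w,-1/w\}$. It takes $i\tan\frac\theta2$ to $i\sin\theta$. Thus $H$ descends to a Pick function of $\zeta$ with $H(i\kappa)=e^{iB(\kappa)}$.

*Step 3: exclusion of the rational case.* Suppose this $H$ is rational with real coefficients. Since $H(\zeta)H(-\zeta)=1$, we have $H=\pm A(\zeta)/A(-\zeta)$, where $A$ is a real polynomial without zeros on the imaginary axis. We construct a singular member of order $N=2\deg A+1$.

Choose $0<y_1<\dots<y_N$. There is a real polynomial $g\ne0$ of degree at most $N$ such that $e^yg(y)-e^{-y}g(-y)$ vanishes at every $y_j$. This odd function has at least $2N+1$ real zeros, and by Rolle's theorem it has at most $2\deg g+1$. So $\deg g=N$. Also $g(\pm y_j)\ne0$, since otherwise $g/(y^2-y_j^2)$ would violate the same bound.

Take $x$ so large that $(-2x,2x)$ contains all the $y_j$ and all real zeros of $g$. Define $\theta_j$ by $2x\sin\theta_j=y_j$. Write the zeros of $g$ as $2x\sin\alpha_l$, with the list $(\alpha_l)$ closed under conjugation, and put

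$$
P_1(\theta)=\prod_{l=1}^N\sin\frac{\theta-\alpha_l}2,\qquad P(\theta)=A(-i\sin\theta)P_1(\theta).
$$

The function $P$ has half-integer frequencies $|\nu|\le N-\frac12$. The function $P_1$ is real for real $\theta$, and $P_1(\theta)P_1(\pi-\theta)$ is a constant multiple of $g(2x\sin\theta)$.

At $t=0$, choose constants $\delta_j$ so that $e^{2\eta_j}=P(-\theta_j)/P(\theta_j)$. This is a real multiple of $e^{iB(\kappa_j)}$, so (20) holds. The first part of (16) holds by construction. Since $\bar\eta_j=\eta_j^*-y_j$, the second part reduces to $g(y_j)=e^{-2y_j}g(-y_j)$, which is true. Thus $\tau_0(x,0)=0$, a contradiction. ∎

For example, every constant $B\notin\pi\mathbb Z$ gives a bounded family. For $a,\alpha>0$, the function

$$
B(\kappa)=\alpha\arctan(a\kappa),\qquad\text{with}\qquad H(\zeta)=\Big(\frac{1+a\zeta}{1-a\zeta}\Big)^{\alpha/2},
$$

gives a nonsingular family exactly when $\alpha<2$. This $B$ is odd, so it also covers rational parts of any order. By the proof of sufficiency, the open set in Theorem 2(a) is therefore nonempty for every choice of angles and multiplicities.

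## 5. Conclusions and discussions

We have obtained the uniform long-time behaviour of the mixed solutions of Eq. (1) at every order, with explicit profiles, trajectories and phase shifts. We have also shown that globally bounded solutions exist for all multiplicities, and we have characterized the analytic phase functions that never produce a singularity. Two issues remain.

**(i)** Theorem 1 is an exact criterion for boundedness at large times, and Theorem 3 is an exact criterion for a whole family. For a single solution with all parameters fixed, we do not have an exact criterion on the whole plane. In particular, the ranges between the thresholds in (18) and (19) are undecided.

**(ii)** As in [8], the spectral parameters lie on the imaginary segment between the branch points $\pm i$. Parameters off this segment produce oscillating eigenfunctions and require a different analysis.
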